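# Optimal resonant response of forced complex networks: the exact cost in topological disorder

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how strongly an uncorrelated network of threshold elements can amplify a periodic signal at a given level of topological disorder. Let $\rho$ be the standard deviation of the degree divided by the mean degree $K$. For large $K$ and threshold $K/2$, we prove that the largest peak-to-peak gain of an initially silent network is exactly $1/A_*$, where $\rho^2=[\frac12\ln\frac{1-A_*}{A_*}-1+2A_*]/(1-A_*)$. The optimal degree distribution is unique: a truncated $k^{-3}$ law plus an atom at $K$. The best spectral amplification factor is asymptotic to $(4/\pi^2)e^{4+4\rho^2}$. At fixed even $K\ge6$, an explicit sparse network attains a factor of at least $(K-2)^2/4\pi^2$. All results are proved for the stochastic dynamics on a fixed undirected graph.

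**A network of threshold elements can follow a weak signal much better when its degrees are unequal. This effect has been seen for Gaussian and uniform degree distributions, where the response peaks at intermediate disorder. We optimize over all degree distributions. The best gain grows exponentially with the degree variance, and along the optimal family more disorder always helps. The loss of response at strong disorder thus depends on the shape of the distribution that is used.**

## I. Introduction

Noise can improve the response of a bistable system to a weak signal [1], and so can diversity among its units [2]. Chen, Shen, Hou and Xin [3] found that unequal degrees have the same effect on forced threshold elements. They simulated Gaussian and uniform degree distributions and explained the resonance with a mean field potential. They left the effect of degree correlations open. For continuous bistable units, scale-free networks are known to amplify signals [4], and the waveform of the signal has been optimized [5]. These works treat particular families of networks, and none bounds the gain that a given amount of disorder allows.

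The mean field map of threshold dynamics goes back to Granovetter [6]. It has been justified for directed random networks [7], and hysteresis in threshold networks remains under study [8]. On undirected graphs an element feeds back on its own inputs, which makes exact analysis much harder [9].

The closest rigorous work concerns bootstrap percolation, where activation is irreversible. Bollobás, Gunderson, Holmgren, Janson and Przykucki [10] considered Galton–Watson trees with mean offspring $b$ and threshold $r$. They showed that the least critical seed density lies between $c_rb^{-1}e^{-b/(r-1)}$ and $C_re^{-b/(r-1)}$. In our variables $b/(r-1)\approx2+2\rho^2$, so the exponential scale below is foreshadowed there. We also borrow one of their offspring laws in Theorem 4. Seed thresholds and degree variance at growing degree are studied in [11]. An amplifier, however, must switch off as well as on, and it may profit from switching only some of its nodes. We solve this two-way problem exactly at every level of disorder.

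Section II defines the model, Section III states the results, and Section IV proves them. Section V discusses their scope.

## II. Model

An undirected network has $N$ nodes, adjacency matrix $a_{ij}$, degrees $k_i$ and mean degree $K$. Loops and multiple edges are allowed. Its disorder is $\rho=\sigma/K$, where $\sigma$ is the standard deviation of the degrees. We use the rule of [3], with the threshold parameter $h=1/2$ chosen there. Independently for each node and time,

$$
s_i(t+1)=\begin{cases}\Theta\big(\sum_ja_{ij}s_j(t)-K/2\big)&\text{with probability }1-|f(t)|,\\ \Theta(f(t))&\text{with probability }|f(t)|.\end{cases}\tag{1}
$$

Here $\Theta$ is the step function with $\Theta(0)=1$, and $f(t)=A\sin\omega t$ with $0<A<1$. We take $\omega/\pi$ irrational. A *silent start* means that all $s_i(0)=0$.

Let $m(t)=N^{-1}\sum_is_i(t)$. Over $T$ steps, the *swing* and the *spectral amplification factor* are

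$$
W=\max_{1\le t\le t'\le T}\,[m(t)-m(t')],\qquad R=\frac4{A^2}\Big|\frac1T\sum_{t=1}^Tm(t)e^{-i\omega t}\Big|^2 .\tag{2}
$$

For a sustained oscillation $W$ is the peak-to-peak size, while a single switch to the active state does not count. We call $W/A$ the *gain*. Uncoupled elements have gain $1$ and $R=1/4$.

For node sets $X,Y$ put

$$
\operatorname{vol}X=\frac1{NK}\sum_{i\in X}k_i,\qquad e(X,Y)=\frac1{NK}\sum_{i\in X,\,j\in Y}a_{ij},\qquad \varepsilon=\max_{X,Y}|e(X,Y)-\operatorname{vol}X\operatorname{vol}Y| .
$$

A sequence of networks is *uncorrelated* if $N\to\infty$, $\varepsilon\to0$ and $\rho$ stays bounded. This is the discrepancy notion of quasirandomness [12]. By Lemma 7, it covers the Molloy–Reed (configuration) model used in [3], for any degrees with bounded $\rho$ and with $K\to\infty$ however slowly.

Along a sequence we let $T\to\infty$ with $\ln T=o(N)$. The *slow limit* is the limit in probability along the sequence, followed by $\omega\to0$.

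## III. Resonant Response

For $0<\alpha\le1/2$, let $P_\alpha$ be the following law for the scaled degree $x=k/K$:

$$
P_\alpha(dx)=\frac{\alpha}{1-\alpha}\,\delta_1(dx)+\frac{dx}{2(1-\alpha)x^3}\,\mathbf 1\Big\{\frac1{2(1-\alpha)}\le x\le\frac1{2\alpha}\Big\}.\tag{3}
$$

It has mean $1$ and variance

$$
S(\alpha)=\frac{\frac12\ln\frac{1-\alpha}{\alpha}-(1-2\alpha)}{1-\alpha}.\tag{4}
$$

The function $S$ decreases strictly from $\infty$ to $0$. Define $A_*(\rho)$ by $S(A_*)=\rho^2$.

**Theorem 1 (limit on the gain).** *Take an uncorrelated sequence with $\limsup\rho\le\rho_0$ and a silent start. Let the amplitudes converge to $A\in(0,1)$, and let the frequencies be arbitrary. Write $A_*=A_*(\rho_0)$.*

*(a) With probability tending to one, $W/A\le1/A_*+o(1)$.*

*(b) If $\rho_0>0$ and $W/A\to1/A_*$ in probability, then $A=A_*$ and the empirical law of $k/K$ converges weakly to $P_{A_*}$.*

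**Theorem 2 (optimal networks).** *Take an uncorrelated sequence in which the law of $k/K$ converges weakly to $P_\alpha$, and let $\alpha<A<1$. For every initial state, in the slow limit, $W\to1$ and*

$$
R\to\frac4{\pi^2A^2}\Big|\,i+\int_0^{\phi_0}(1-A\sin\phi)e^{-i\phi}\,d\phi\,\Big|^2,\qquad \phi_0=\arcsin\frac\alpha A .\tag{5}
$$

*At fixed $A$, this limit increases strictly with the disorder $\sqrt{S(\alpha)}$, and it tends to $4/(\pi^2A^2)$ as $\alpha\to0$.*

No network exceeds the ceiling $4/(\pi^2A^2)$; see Eq. (9). Letting $A\downarrow\alpha=A_*$ in Theorem 2 shows that Theorem 1 is sharp. Since Theorem 2 holds from every initial state, $1/A_*$ is also the best gain that can be guaranteed regardless of the start. For example, gains of $10$ and $100$ require $\rho\approx0.58$ and $\rho\approx1.15$.

Let $R_{\max}(\rho_0)$ be the supremum of the values that $R$ exceeds with probability tending to one. The supremum runs over fixed $A$ and $\omega$ and over the sequences of Theorem 1.

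**Corollary 3.** *For every $\rho_0\ge0$,*

$$
\Big(1-\frac{A_*}2\Big)^2+\frac{\pi^2A_*^2}{16}\;\le\;\frac{\pi^2A_*^2}{4}\,R_{\max}(\rho_0)\;\le\;1 .\tag{6}
$$

*The left side always exceeds $0.71$. As $\rho_0\to\infty$, $R_{\max}\sim(4/\pi^2)\,e^{4+4\rho_0^2}$.*

A $k^{-3}$ tail also gives large amplification when $K$ is fixed.

**Theorem 4 (sparse networks).** *Let $K=2r$ with integer $r\ge3$, and let*

$$
P_k=\frac{2r(r-1)}{k(k-1)(k-2)},\qquad k\ge r+1 .\tag{7}
$$

*Take configuration models whose degree law and mean degree converge to $(P_k)$ and $K$, with threshold $r$. Let $A_0=2/(K-2)<A<1$ and $\eta>0$. For every sufficiently small $\omega$, all sufficiently large $N$ and $T$, and every initial state,*

$$
\mathbb E R\ge\frac4{\pi^2A^2}\Big(1-\frac{A_0^2}{A^2}\Big)-\eta .\tag{8}
$$

*At $A=\sqrt2A_0$ the right side is $(K-2)^2/4\pi^2-\eta$.*

At the mean degree $K=20$ of [3], this gives $\mathbb ER>8.2$. At the amplitudes $A\ge0.28$ of their Fig. 2, the ceiling for any network is below $5.2$.

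Next we prove the resonance of [3] for their uniform family at large $K$, and locate its edges. Let the law of $k/K$ converge to the uniform law on $[1-d,1+d]$, with $0\le d\le1$.

**Proposition 5 (resonance window).** *Let $0.29\le A\le1/3$. Put $d_1=1/(2A)-1$, and let $d_2$ be the root in $(1/2,1)$ of $(1-A)(1+d)^3=3\sqrt3\,d$. Then $d_1<d_2$. There is a continuous function $m_+(d)\ge A+0.28$ on $(d_1,1]$ such that, for uncorrelated networks with a silent start, in the slow limit:*

- *$W\to A$ if $d<d_1$;*
- *$W\to m_+(d)$ if $d_1<d<d_2$;*
- *$W\le m_+(d)-0.28+o(1)$ if $d>d_2$.*

The swing thus jumps up at $d_1$ and down at $d_2$. For $A=0.3$ the window opens at $\rho\approx0.38$, whereas the laws (3) switch completely from $\rho\approx0.18$.

Finally, correlated wiring removes the cost in disorder altogether.

**Proposition 6 (correlated networks).** *For every $A\in(0,1)$ and $\eta>0$ there is a sequence of connected networks with $\rho<\eta$ such that, from every initial state, $R\ge4/(\pi^2A^2)-\eta$ in the slow limit.*

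## IV. Mean Field Analysis

### A. From swing to spectral amplification

Write $m(t)=M(t)-w(t)$, where $M$ is the running maximum of $m$. Then $0\le w\le W$. Since $M$ is monotone and bounded, summation by parts gives $|\sum_tM(t)e^{-i\omega t}|\le2/|\sin(\omega/2)|$. Also,

$$
\Big|\frac1T\sum_tw(t)e^{-i\omega t}\Big|\le W\max_\theta\frac1T\sum_t[\cos(\omega t-\theta)]_+ ,
$$

and the maximum tends to $1/\pi$ by equidistribution. Hence, on any network, as $T\to\infty$ at fixed $A$ and $\omega$,

$$
R\le\frac{4W^2}{\pi^2A^2}+o(1).\tag{9}
$$

### B. Reduction to one variable

**Lemma 7.** *In a configuration model with any degrees, $\varepsilon\le4/\sqrt K+2/(NK)$ with probability at least $1-2e^{-2N}$.*

*Proof.* Fix $X,Y$ and let $V=NK\,e(X,Y)$. Its mean is within $2$ of $NK\operatorname{vol}X\operatorname{vol}Y$. Exchanging partners between two of the $NK/2$ pairs of stubs changes $V$ by at most $2$. The switching form of Azuma's inequality [13] therefore gives $\mathbb P(|V-\mathbb EV|\ge x)\le2e^{-x^2/4NK}$. Take $x=4N\sqrt K$ and sum over the $4^N$ choices of $X,Y$. ∎

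Order the non-isolated nodes by decreasing degree, and assign them consecutive subintervals of $(0,1)$ of lengths $k_i/(NK)$. We identify a set of nodes with the union of its intervals. On the interval of node $i$, set $u(p)=K/(2k_i)$. The function $u$ is nondecreasing, and each node contributes $1/N$ to $2\int u$. With $g(u)=(1-2u)^2/(2u)$, node $i$ contributes $(k_i/K-1)^2/N$ to $\int g(u)$. Thus

$$
2\int_0^1u\,dp\le1,\qquad\int_0^1g(u)\,dp\le\rho^2 .\tag{10}
$$

Define

$$
F(q)=|\{p:u(p)\le q\}|,\qquad H(p)=2\int_0^p\min(u,1),\qquad\Phi_f(x)=(1-|f|)x+\max(f,0).
$$

For $x\in[0,1]$, $\Phi_f(x)$ is nondecreasing in both $x$ and $f$. Let $Z(t)$ be the set of nodes with at least $K/2$ active neighbours, and put $p(t)=\operatorname{vol}Z(t)$.

**Lemma 8.** *Along an uncorrelated sequence there is a $\delta\to0$ such that, with probability tending to one, for all $0\le t<T$,*

$$
F\big(\Phi_{f(t)}(p(t))-\delta\big)-\delta\le p(t+1)\le F\big(\Phi_{f(t)}(p(t))+\delta\big)+\delta,\tag{11}
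$$

$$
\big|m(t+1)-\Phi_{f(t)}\big(H(p(t))\big)\big|\le\delta .\tag{12}
$$

*Proof.* Take any state, with active set $X$, and put $q=\operatorname{vol}X$. Let $B_+=Z\cap\{u>q\}$ and $B_-=\{u\le q\}\setminus Z$. The definition of $Z$ gives $e(B_+,X)\ge\int_{B_+}u$ and $e(B_-,X)\le\int_{B_-}u$. By the definition of $\varepsilon$,

$$
\int_{B_+}(u-q)\le\varepsilon,\qquad\int_{B_-}(q-u)\le\varepsilon .
$$

Markov's inequality then gives, for $p=\operatorname{vol}Z$,

$$
F(q-\sqrt\varepsilon)-\sqrt\varepsilon\le p\le F(q+\sqrt\varepsilon)+\sqrt\varepsilon .
$$

The integral $\int_0^x(\min(u,1)-q)$ is smallest at $x=F(q)$, so

$$
\int_Z(u-q)\le\int_0^{F(q)}(u-q)+2\varepsilon\le\int_0^p(\min(u,1)-q)+2\varepsilon .
$$

Since $|Z|/N=2\int_Zu$ and $u$ is nondecreasing, we obtain $H(p)\le|Z|/N\le H(p)+4\varepsilon$.

These bounds hold for all states at once, so correlations between the state and the graph do not matter. Given the state at time $t$, the new states are independent. Their active volume has mean $\Phi_{f(t)}(p(t))$, and $m(t+1)$ has mean $\Phi_{f(t)}(|Z(t)|/N)$. By Hoeffding's inequality, each deviates by more than $x$ with probability at most $2e^{-2x^2N/(1+\rho^2)}$. Choose $x\to0$ with $x^2N/\ln T\to\infty$, and sum over $t$. ∎

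### C. The extremal problem

The law $P_\alpha$ corresponds to the profile

$$
u_\alpha(p)=\operatorname{median}\{(1-\alpha)p,\ \tfrac12,\ \alpha+(1-\alpha)p\},\qquad\int_0^1g(u_\alpha)=S(\alpha).
$$

The function $g$ decreases on $(0,\frac12]$ and increases on $[\frac12,\infty)$. As $\alpha$ grows, $u_\alpha$ moves toward $\frac12$, which proves that $S$ is strictly decreasing.

The next lemma is the central step. It shows that switching only part of the network never improves the gain.

**Lemma 9.** *Let $u>0$ be nondecreasing on $(0,1)$ with $2\int u\le1$. Let $0<A<1$ and $0\le p_a\le p_b\le1$. Suppose that almost everywhere*

$$
u(p)\le A+(1-A)p\ \text{ on }(0,p_b),\qquad u(p)\ge(1-A)p\ \text{ on }(p_a,p_b).\tag{13}
$$

*Put $\overline W=A+2(1-A)\int_{p_a}^{p_b}u$ and $\alpha=A/\overline W$. If $\alpha<1/2$, then $\int g(u)\ge S(\alpha)$. Equality requires $\overline W=1$ and $u=u_\alpha$ almost everywhere.*

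*Proof.* Substitute $y=(1-A)p$ and $v(y)=u(p)$, and define $y_a,y_b$ accordingly. Put

$$
J=\int_0^{1-A}g(v)\,dy,\qquad\gamma=\overline W-A=2\int_{y_a}^{y_b}v\,dy,\qquad\eta=1-\overline W,\qquad D=1-2\alpha .
$$

We must show that $J\ge(1-A)S(\alpha)$. The function $2v$ is nondecreasing with average at most $1$, so $\gamma\le y_b$. Hence $\eta=1-A-\gamma\ge0$.

Let $Q=(1-\alpha)S(\alpha)=\operatorname{artanh}D-D$. Using $A=\overline W\alpha$ and $\gamma=\overline W(1-\alpha)$, direct integration gives

$$
\int_A^\gamma g=Q+D\eta^2 .\tag{14}
$$

The power series of $\operatorname{artanh}$ gives $Q<D^3/[3(1-D^2)]$. Together with $D/(1+D)^2\le1/4$, this yields

$$
(1-A)S(\alpha)=Q+\eta\,Q\,\frac{1-D}{1+D}\le Q+\frac{\eta D^2}{12},\tag{15}
$$

with strict inequality if $\eta>0$. It therefore suffices to prove $J\ge Q+\eta D^2/12$.

For $y<\min(\gamma,\frac12)-A$, condition (13) gives $v\le A+y<\frac12$. So

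$$
J\ge\int_A^{\min(\gamma,1/2)}g .\tag{16}
$$

If $y_a\le\frac12<\gamma$, we also have $v\ge y$ on $(\frac12,\gamma)$. Monotonicity then gives $v\ge\gamma$ on $(\gamma,1-A)$. These ranges are disjoint from the one used in (16), so in this case

$$
J\ge\int_A^\gamma g+\eta\,g(\gamma).\tag{17}
$$

*Case $\eta\ge1/4$.* Here $2\gamma-1=D-\eta(1+D)\le D/2$. Since $g(u)\le(2u-1)^2$ for $u\ge\frac12$, the part of (14) omitted in (16) is at most $D^3/48$. Hence

$$
J\ge Q+D\big(\eta^2-\tfrac1{48}\big)\ge Q+\tfrac1{12}D\eta\ge Q+\tfrac1{12}D^2\eta .
$$

*Case $\eta<1/4$.* If $y_a>\frac12$, then $\gamma\le2\int_{1/2}^{1-A}(A+y)\,dy$. This gives $\overline W\le\frac34-A^2$, a contradiction. So $y_a\le\frac12$, and (16) or (17) gives $J\ge Q+D\eta^2$. That suffices if $\eta\ge D/12$. If $\eta<D/12$, then $2\gamma-1>5D/6$, so (17) applies. Moreover $g(\gamma)\ge25D^2/72>D^2/12$, which again suffices.

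Equality forces $\eta=0$ by the strictness in (15). It then forces equality in the pointwise bounds behind (17), and $g(v)=0$ on the remaining range. Thus $u=u_\alpha$. ∎

*Proof of Theorem 1.* Take any sequence of trajectories that satisfy (11) and (12). Let $t\le t'$ attain the maximum in (2), and put $p_b=p(t-1)$ and $p_a=p(t'-1)$. By (12),

$$
W\le A+(1-A)\,[H(p_b)-H(p_a)]+o(1).\tag{18}
$$

The trajectory starts at $p(0)=0$. So every level $p\in(0,p_b)$ is crossed upward: $p(\tau)\le p<p(\tau+1)$ for some $\tau$. By (11), $p<F(\Phi_A(p)+o(1))+\delta$, and hence

$$
u(p-\delta)\le A+(1-A)p+o(1).
$$

Likewise every level $p\in(p_a,p_b)$ is crossed downward, which gives

$$
u(p+\delta)\ge(1-A)p-o(1).
$$

Suppose that $W$ tends to a limit $W_\infty\ge A/A_*$ along a subsequence. By (10) and monotonicity, $u(p)\le1/[2(1-p)]$. Helly's selection theorem gives a further subsequence along which $u$ converges almost everywhere and $p_a,p_b$ converge. Since $W_\infty>A$, Eq. (18) shows that $p_a<p_b$ in the limit.

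The limit profile satisfies (13). By Fatou's lemma it also satisfies (10) with $\rho_0$ in place of $\rho$, and in particular it is positive. On $(0,p_b)$ it is at most $1$, so dominated convergence in (18) gives $W_\infty\le\overline W$. Thus $\alpha=A/\overline W\le A_*$.

If $W_\infty>A/A_*$, then $\alpha<A_*$. Lemma 9 gives $\rho_0^2\ge S(\alpha)>S(A_*)=\rho_0^2$, which is impossible. This proves (a).

If $W_\infty=A/A_*$ and $\rho_0>0$, equality must hold in Lemma 9. So $A=A_*$, and every subsequential limit of $u$ is $u_{A_*}$. Away from zero, the law of $k/K$ is the image of the measure $2u\,dp$ under $p\mapsto1/(2u)$. For $u_{A_*}$ this image is $P_{A_*}$, which has total mass one. This proves (b). ∎

### D. The optimal networks

*Proof of Theorem 2.* The laws of $k/K$ and their limit all have mean one. So the size-biased laws converge too, and $u\to u_\alpha$ almost everywhere. After enlarging $\delta$, we may use the functions $F,H$ of $u_\alpha$ in (11) and (12). They satisfy $H(0)=0$, $H(1)=1$ and

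$$
\frac{q-\alpha}{1-\alpha}\le F(q)\le\frac q{1-\alpha}\quad(0\le q\le1).
$$

Also $F(q)=0$ for $q<\alpha$, and $F(q)=1$ for $q\ge1-\alpha$.

Fix $0<\kappa<\min(\alpha,A-\alpha)$. While $f\ge\alpha+\kappa$, Eq. (11) gives

$$
1-p(t+1)\le(1-\kappa)(1-p(t))+3\delta .
$$

So $p\ge1-\kappa/2$ after a number of steps that depends only on $\kappa$. Thereafter, as long as $f\ge-\alpha+\kappa$, we have $\Phi_f(p)\ge1-\alpha+\kappa/2$, and hence $p\ge1-\delta$ at the next step. Symmetrically, $f\le-\alpha-\kappa$ drives $p$ below $\kappa/2$, and $p\le\delta$ then persists while $f\le\alpha-\kappa$.

Take the slow limit and then let $\kappa\to0$. As a function of the phase $\phi$, $p$ becomes $1$ on $(\phi_0,\phi_0+\pi)$ and $0$ elsewhere. By (12), $m$ becomes $A\sin\phi$ on $(0,\phi_0)$ and $1$ on $(\phi_0,\pi)$, with $m(\phi+\pi)=1-m(\phi)$. Thus $W\to1$, and the first Fourier coefficient of this waveform gives (5).

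Let $z$ be the complex number inside the modulus in (5). Differentiation gives

$$
\frac{d|z|^2}{d\phi_0}=-2A(1-A\sin\phi_0)\int_0^{\phi_0}\sin\phi\,\cos(\phi_0-\phi)\,d\phi<0 .
$$

Since $|z|=1$ at $\phi_0=0$, the last assertion follows. ∎

*Proof of Corollary 3.* The upper bound follows from Theorem 1 and (9). For the lower bound, take configuration models with $K\to\infty$, bounded $k/K$ and limit law $P_{A_*}$. Let $A\downarrow A_*$ in (5), so that $z\to1-A_*/2+i\pi A_*/4$. The left side of (6) decreases on $(0,\frac12]$ and equals $9/16+\pi^2/64$ at $\frac12$. Finally, $S(\alpha)=\frac12\ln(1/\alpha)-1+o(1)$ as $\alpha\to0$, so $A_*\sim e^{-2-2\rho_0^2}$. ∎

### E. Fixed mean degree

*Proof of Theorem 4.* Telescoping shows that (7) has total mass $1$ and mean $2r$. We use local convergence of the configuration model [14]. The law of a ball of fixed radius around a uniformly chosen root converges to that of a branching tree. Its root has degree law $P_k$, and every other node has $j$ children with probability $(j+1)P_{j+1}/K$. Here the number $\xi$ of children satisfies

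$$
\mathbb P(\xi\ge n)=\frac{r-1}{n-1},\qquad n\ge r .
$$

This is the offspring law taken from [10].

Fix a window length $\ell$ and a time $t>\ell$. On a tree-like ball of radius $\ell+1$, give each non-root node a lower and an upper variable. They start at $0$ and $1$ at time $t-\ell-1$. Both obey the same forcing events as the true state. When the node is not forced:

- its lower variable becomes $1$ if at least $r$ of its children's lower variables are $1$, and $0$ otherwise;
- its upper variable becomes $1$ if at least $r-1$ of its children's upper variables are $1$, and $0$ otherwise.

The parent contributes $0$ or $1$ to the true input. By induction the two variables therefore enclose the true state, whatever that was at the start of the window. Variables in disjoint subtrees are independent. Their means obey $q_\pm(\tau+1)=\Phi_{f(\tau)}(\Psi_\pm(q_\pm(\tau)))$, where

$$
\Psi_-(q)=\mathbb P(\mathrm{Bin}(\xi,q)\ge r),\qquad\Psi_+(q)=\mathbb P(\mathrm{Bin}(\xi,q)\ge r-1).
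$$

Let $\tau_j$ be the index of the $j$th success in trials with success probability $q$. For $j\ge2$,

$$
\mathbb E\frac{j-1}{\tau_j-1}=\sum_{n\ge j}\binom{n-2}{j-2}q^j(1-q)^{n-j}=q .
$$

Consequently,

$$
\Psi_-(q)=\mathbb P(\xi\ge\tau_r)=q,\qquad\Psi_+(q)\le\mathbb E\frac{r-1}{\tau_{r-1}-1}=\frac q{1-A_0}.
$$

If $f\ge\kappa>0$ throughout the window, then at time $t-1$ we have $q_-\ge1-(1-\kappa)^\ell$. Hence $\mathbb Em(t)\ge q_-^r-o(1)$. If instead $f\le-A_0-\kappa$ throughout, then $q_+\le(1-\kappa)^\ell$. Markov's inequality gives $\mathbb Em(t)\le2q_++o(1)$. The errors $o(1)$ come only from local convergence, so they are uniform in $t$ and in the initial state.

Choose $\kappa$ small, then $\ell$ large, then $\omega$ small, and put $\sin\phi_1=A_0/A$. Up to an arbitrarily small error,

$$
\mathbb E\,\frac1T\sum_tm(t)\sin\omega t\ \ge\ \frac1{2\pi}\Big(\int_0^\pi\sin\phi\,d\phi-2\int_0^{\phi_1}\sin\phi\,d\phi\Big)=\frac{\cos\phi_1}\pi .
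$$

Jensen's inequality gives (8). ∎

### F. Uniform degrees and correlated wiring

*Proof of Proposition 5.* Put $q_0=1/[2(1+d)]$. The limiting $F$ vanishes below $q_0$. If $d<d_1$, then $A<q_0$. By (11) and (12), $p$ stays $o(1)$ and $m(t+1)=\max(f(t),0)+o(1)$, so $W\to A$.

Now let $d>d_1$, so that $d>\frac12$. On $[q_0,1]$,

$$
F(q)=\frac{(1+d)^2}{4d}\Big(1-\frac{q_0^2}{q^2}\Big),\qquad H(F(q))=\frac{1+d-1/(2q)}{2d}.
$$

Since $F$ is continuous, the active volume $q$ and the activity $m$ obey

$$
q(t+1)=\Phi_{f(t)}(F(q(t)))+o(1),\qquad m(t+1)=\Phi_{f(t)}(H(F(q(t))))+o(1).
$$

The ratio $F(q)/q$ is largest at $q_c=\sqrt3\,q_0$, where it equals $\lambda(d)=(1+d)^3/(3\sqrt3\,d)$. The function $\lambda$ increases on $[\frac12,1]$. We have $(1-A)\lambda(d_1)\le0.71\,\lambda(0.725)<1$ and $(1-A)\lambda(1)\ge\frac23\lambda(1)>1$. Hence $d_1<d_2<1$. We also note that $F(q_c)\ge\frac23>q_c$, and that

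$$
(1-A)H(F(q_c))\ge\tfrac23\big(1-1/\sqrt3\big)>0.28 .\tag{19}
$$

The map $\Phi_A\circ F$ lies above the diagonal on $[0,q_0]$, is concave on $[q_0,1]$, and lies below the diagonal at $1$. So it has a unique fixed point $q_+>q_c$, which attracts $[0,1]$ and is continuous in $d$. In the slow limit, $q$ approaches $q_+$ at each crest of the signal and never exceeds it by a fixed amount. The maximum of $m$ therefore tends to $m_+=\Phi_A(H(F(q_+)))$, and $m_+\ge A+0.28$ by (19).

If $d<d_2$, then $(1-A)F(q)\le cq$ with $c<1$. Each trough returns $m$ to zero, so $W\to m_+$.

If $d>d_2$, every map $\Phi_f\circ F$ sends $[q_c,1]$ into itself with a positive margin at $q_c$. The orbit enters this interval during the first quarter period, when it is nondecreasing up to $o(1)$. From then on $m\ge0.28$ by (19). ∎

*Proof of Proposition 6.* We use contagion by a moving front, an idea familiar from [15]. Fix an integer $L>2/A$ and put $M=L^3$. Take a block $B_0$ of $Ln$ nodes and blocks $B_1,\dots,B_M$ of $n$ nodes each. Join consecutive blocks completely, and let $n\to\infty$. Then

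$$
\frac K2=n\Big(1-\frac1{L+M}\Big),\qquad\sigma^2\le n^2\,\frac{L+1+(L-1)^2}{L+M}\le\frac{n^2}L ,
$$

so $\rho^2\le1/L$. By Hoeffding's inequality, with probability tending to one, the forced fraction of every block is $|f(t)|+o(1)$ at all times $t\le T$.

While $f\ge2/L$, at least $n$ nodes of $B_0$ are forced on. This activates all of $B_1$. A fully active block activates its neighbouring blocks, so all nodes are active within $M+1$ steps.

While $f\le-2/L$, a block of $n$ nodes contains fewer than $K/2$ active ones. So $B_0$ and $B_M$ fall silent, followed by $B_{M-1},\dots,B_1$ in turn.

In the slow limit, $m=1$ where $f>2/L$ and $m=0$ where $f<-2/L$. As $L\to\infty$ this waveform approaches a unit square wave, for which $R=4/(\pi^2A^2)$. ∎

## V. Conclusions and Discussion

We have found the exact relation between topological disorder and the best gain of a large-degree uncorrelated threshold network. Its mechanism is visible in (13). To switch on, the network needs enough hubs to sustain activation at every stage. To switch off, it needs enough weakly connected nodes to sustain the collapse. The law (3) meets both demands with no excess and places all remaining nodes at the mean degree.

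This also explains the resonance reported in [3]. In the uniform family, weak disorder fails the first demand and strong disorder fails the second. The first failure is unavoidable: complete switching at amplitude $A<1/2$ requires $\rho^2\ge S(A)$. The second can be avoided, since the response of the family (3) rises toward the absolute ceiling. On the question of correlations raised in [3], Proposition 6 shows that suitable wiring approaches the same ceiling with arbitrarily little disorder.

Theorem 1 concerns the threshold $h=1/2$, the limit of large degree and a silent start. It does not cover specially prepared initial states, which can avoid the climb from zero activity. The optimal peak-to-peak gain is exact for every $\rho$. The optimal $R$ is determined to within a factor $0.71$ for every $\rho$, and asymptotically as $\rho\to\infty$. Whether the order $K^2$ in Theorem 4 is optimal at fixed mean degree remains open.
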